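\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\hb}{h_{\mathrm b}}
\newcommand{\Cemp}{\set{C}_{\mathrm{emp}}}
\newcommand{\Cstr}{\set{C}_{\mathrm{str}}}
\newcommand{\Cdiv}{\set{C}_{\mathrm{div}}}

\begin{document}

\title{Empirical versus Strong Coordination:\\ A Counterexample to the Cuff--Permuter--Cover Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a network of rate-limited links observe correlated memoryless sources and must produce actions that follow a prescribed joint law. They may be asked to match the law in their empirical frequencies (empirical coordination) or as an IID process in total variation (strong coordination). Cuff, Permuter, and Cover conjectured that, with unlimited common randomness, the two tasks require the same rates in every network. The conjecture is shown to be false. On a fixed four-node network there is, for every $m\ge 2$, a law whose empirical coordination costs exactly $1/m$ bit per symbol and whose strong coordination costs exactly one bit. The conjecture does hold whenever only one node observes a source, and it holds in every network if total variation is replaced by normalized divergence.
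\end{abstract}

\section{Introduction and Problem Setup}

For two nodes joined by one link, the cost of coordination is known. Suppose that the first node observes an independent and identically distributed (IID) sequence $S^n$, and that the second must produce actions $A^n$ according to a law $p(a|s)$. The rate $I(S;A)$ is then necessary and sufficient for the joint type of $(S^n,A^n)$ to approach the target \cite{cpc}. If the nodes share enough randomness, the same rate suffices to make the whole pair of sequences indistinguishable from an IID sample \cite{bsst,cuff}. The first task is called \emph{empirical} coordination and the second \emph{strong} coordination.

For larger networks neither problem has been solved in general. Cuff, Permuter, and Cover conjectured in 2010 that the two always have the same answer: given enough common randomness, the strong and the empirical coordination capacity regions of any network coincide \cite[Conjecture~1]{cpc}. To our knowledge this conjecture has remained open. We disprove it here.

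There is a good reason to expect it to be true. Common randomness lets the nodes shuffle the time axis, and shuffling hides the dependence that a code creates between particular instants. This argument does prove the conjecture when closeness is measured in normalized divergence (Theorem~\ref{thm:div}). It also proves it in total variation when one node sees the whole source and can reach every other node that sees any part of it (Theorem~\ref{thm:single}).

In general, however, the two rates can differ by an arbitrarily large factor. Example~\ref{ex:main} has three encoders and one decoder, and its source consists of two fair bits. Its least sum rate is $1/m$ for empirical coordination and $1$ for strong coordination, where $m$ can be any integer larger than one (Theorem~\ref{thm:main}).

The example grows out of an idea of Lapidoth and Wang \cite[Example~2]{lw}. They beat every symbol-by-symbol causal helper of a memoryless channel by using the previous help bit as part of the current channel input. At any one instant, that input looks like a fresh bit, independent of the state. It is in fact a copy of data from another instant, known to two separate terminals, and it can therefore do two jobs at once. We recycle in the same way. Our nodes must produce actions that are independent of the current source symbol. If they copy these actions from neighboring source symbols, then one transmitted bit serves $m$ instants. Empirical coordination permits this. Our main task is to prove that strong coordination does not, however the recycling is disguised.

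Strong coordination has also been characterized for two interacting terminals \cite{yga} and studied over noisy channels \cite{cervia}. Several of our tools come from earlier work. Simulating a channel one type class at a time goes back to Bennett \emph{et al.} \cite{bsst}. An all-seeing node that corrects a few symbols appears in the work of Kosut and Kliewer \cite{kk}. Shirani and Pradhan \cite{sp} showed that distributed encoders can gain from functions of short effective length. Our converse uses the theorem of Friedgut, Kalai, and Naor \cite{fkn}. It also uses the principle that a short message reveals little about an inner product, which underlies the lower bounds for the gap-Hamming problem \cite{iw} and for distributed estimation of correlation \cite{hlps}.

\subsection{The network model}

A network is a finite directed graph whose edges are noiseless links. The source $S$ has one component for each node, which is what that node observes. A constant component means that the node observes nothing. The source sequence $S^n$ is IID according to a probability mass function (PMF) $P_S$ with finite support. The action $A$ also has one component for each node, and it takes values in a finite set $\set{A}$. A \emph{target} is a conditional PMF $p(a|s)$, and we write
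\begin{equation}
Q(s,a)=P_S(s)\,p(a|s).
\end{equation}

All nodes know a random variable $\omega$ that is independent of $S^n$. We place no restriction on it, so it can also supply any private randomness. A code of blocklength $n$ and rates $\mathbf{R}=(R_e)$ runs for finitely many rounds. Each message is a function of $\omega$, of the sender's observed sequence, and of the messages that the sender received in earlier rounds. The messages on link $e$ jointly take at most $2^{nR_e}$ values. At the end, each node produces its $n$ actions from everything it knows.

The \emph{type} of the code is the empirical PMF of $(S^n,A^n)$, which is random. The pair $(\mathbf{R},p)$ is \emph{empirically achievable} if there are codes of rates $\mathbf{R}$ whose types converge to $Q$ in probability as $n\to\infty$. It is \emph{strongly achievable} if there are codes of rates $\mathbf{R}$ for which
\begin{equation}\label{eq:strong}
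\bigl\|P_{S^nA^n}-Q^{\times n}\bigr\|_{\mathrm{TV}}\to 0 .
\end{equation}
As in \cite{cpc}, the regions $\Cemp$ and $\Cstr$ are the closures of these sets of pairs. The closure is taken in both the rates and the target. The law of large numbers gives $\Cstr\subseteq\Cemp$, and the conjecture asserts that
\begin{equation}\label{eq:conj}
\Cstr=\Cemp\quad\text{for every network and every source.}
\end{equation}

Entropies and rates are in bits, and $\hb$ denotes the binary entropy function.

\medskip

Section~\ref{sec:capacity} gives the two positive results. Section~\ref{sec:counter} presents the counterexample and computes both of its rates. Section~\ref{sec:conclusion} explains the gap and lists some remaining questions.

\section{Capacity Results}\label{sec:capacity}

\subsection{Shuffling the time axis}

We begin by recording what a shuffle accomplishes.

\medskip

\begin{lemma}\label{lem:shuffle}
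Any code can be modified, with no change in its rates or in the law of its type, so that, given the type, $(S^n,A^n)$ is uniform over the type class. For the modified code, the distance in \eqref{eq:strong} equals the total variation distance between the law of its type and the law of the type of $n$ IID samples from $Q$.
\end{lemma}

\begin{IEEEproof}
The nodes draw a uniform permutation of $\{1,\ldots,n\}$ from additional common randomness. They permute their observations, run the given code, and apply the inverse permutation to their actions. The permuted source is IID and independent of the permutation, which gives the first assertion. The second follows because $Q^{\times n}$ is also uniform on each type class.
\end{IEEEproof}

\medskip

Thus empirical coordination asks that the type be close to $Q$, whereas strong coordination asks that it also have the right fluctuations around $Q$.

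\subsection{Coordination in normalized divergence}

Define $\Cdiv$ as $\Cstr$ was defined, but with \eqref{eq:strong} replaced by
\begin{equation}\label{eq:div}
D\bigl(P_{S^nA^n}\big\|Q^{\times n}\bigr)=o(n).
\end{equation}

\begin{theorem}\label{thm:div}
For every network and every source, $\Cdiv=\Cemp$. This remains true if $o(n)$ in \eqref{eq:div} is replaced by $O(\log n)$.
\end{theorem}

\begin{IEEEproof}
\emph{Direct part.} Let $(\mathbf{R},p)$ be empirically achievable, and let $\gamma>0$. Fix a code of some blocklength $\ell$ whose expected type $Q'$ is within $\gamma$ of $Q$. The $S$-marginal of $Q'$ is $P_S$, so $Q'=P_S\,p'$ for some target $p'$.

For blocklength $n$, run $\lceil n/\ell\rceil$ independent copies of this code. Complete the last block with dummy source symbols drawn from $\omega$, and discard the corresponding actions. For large $n$, each rate grows by less than $\gamma$. Now apply Lemma~\ref{lem:shuffle}.

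The resulting type $\hat Q$ is supported within the support of $Q'$. Each of its entries has variance $O(1/n)$, and its mean is within $O(1/n)$ of the corresponding entry of $Q'$. Bounding divergence by the $\chi^2$-distance, we obtain $\E\,D(\hat Q\|Q')=O(1/n)$.

Let $d$ be the number of pairs $(s,a)$. Under our code, a sequence of type $\hat Q$ has probability at most the reciprocal of the size of its type class, hence at most $(n+1)^d2^{-nH(\hat Q)}$ \cite[Ch.~2]{ck}. Under $Q'^{\times n}$ it has probability $2^{-nH(\hat Q)-nD(\hat Q\|Q')}$. Therefore
\begin{equation}
D\bigl(P_{S^nA^n}\big\|Q'^{\times n}\bigr)\le d\log(n+1)+n\,\E\,D(\hat Q\|Q')=O(\log n).
\end{equation}
Letting $\gamma\to0$ shows that $(\mathbf{R},p)\in\Cdiv$.

\emph{Converse part.} Let $\set{E}$ be the event that the type is farther than $\gamma$ from $Q$. For some $c>0$ and all large $n$, we have $Q^{\times n}(\set{E})\le2^{-cn}$. By the data processing inequality,
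\begin{equation}
cn\,P_{S^nA^n}(\set{E})\le D\bigl(P_{S^nA^n}\big\|Q^{\times n}\bigr)+1 .
\end{equation}
Hence \eqref{eq:div} implies that $P_{S^nA^n}(\set{E})\to0$.
\end{IEEEproof}

\subsection{Source known to one node}

The next result covers every network in which only one node observes a source, whether or not its empirical region is known. The broadcast network of \cite{cpc} is an example.

\medskip

\begin{theorem}\label{thm:single}
Suppose that Node~1 observes all of $S$, and that every node that cannot be reached from Node~1 by a directed path observes nothing. Then $\Cstr=\Cemp$.
\end{theorem}

\begin{IEEEproof}
Take codes that achieve $(\mathbf{R},p)$ empirically. Write $A=(B,C)$, where $B$ comprises the actions of the unreachable nodes. These nodes hear only from one another, so $B^n$ is a function of $\omega$. The expected type converges to $Q$, so $S$ and $B$ are independent under $Q$. Node~1 knows $S^n$ and $\omega$, and can therefore compute every message and every action. We correct the actions in two steps, using new common randomness.

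First, all nodes draw the type of $n$ IID samples from $Q_B$. They replace $B^n$ by a sequence $\hat B^n$ of that type that is nearest to $B^n$ in Hamming distance. This requires no communication.

Second, Node~1 passes $(S^n,\hat B^n)$ through the memoryless channel $Q_{C|SB}$ to obtain $\tilde C^n$. Among the sequences $\hat C^n$ for which $(S^n,\hat B^n,\hat C^n)$ has the same type as $(S^n,\hat B^n,\tilde C^n)$, it selects one nearest to $C^n$. Since $S^n$ is IID and independent of $\hat B^n$, this type has exactly the law of the type of $n$ IID samples from $Q$.

In each step, the fraction of changed positions equals the total variation distance between the old and the new types. Both types converge in probability to $Q_B$ in the first step and, consequently, to $Q$ in the second. So, for any $\gamma\in(0,1/2)$, the sequences $\hat C^n$ and $C^n$ differ in at most $\gamma n$ positions with probability tending to one. When they do, Node~1 sends these positions and their new values to all reachable nodes. This adds at most $\hb(\gamma)+\gamma\log|\set{A}|$ to each rate.

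By Lemma~\ref{lem:shuffle}, the target is strongly achievable at the increased rates. Letting $\gamma\to0$ completes the proof.
\end{IEEEproof}

\section{A Counterexample}\label{sec:counter}

\begin{example}\label{ex:main}
There are four nodes. Each of Nodes 1, 2, and 3 has a link to Node~4, and there are no other links. Let $X$ and $Y$ be independent and uniform on $\{-1,+1\}$. Node~1 observes $X$, Node~2 observes $Y$, Node~3 observes the integer sum $X+Y$, and Node~4 observes nothing.

Fix an integer $m\ge2$. The actions of the four nodes are, respectively,
\begin{equation}
U\in\{-1,+1\}^{m-1},\quad V\in\{-1,+1\}^{m-1},\quad T\in\{-2,0,2\}^{m-1},\quad W\in\{-1,+1\}.
\end{equation}
We denote the components of $U$ by $U^{(1)},\ldots,U^{(m-1)}$, and likewise for $V$ and $T$. Under the target $p$, the vectors $U$ and $V$ are uniform, independent of each other, and jointly independent of $(X,Y)$. The other two actions are
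\begin{subequations}
\begin{align}
T&=U+V,\label{eq:T}\\
W&=X\prod_{k=1}^{m-1}U^{(k)}.\label{eq:W}
\end{align}
\end{subequations}
\end{example}

\medskip

\begin{theorem}\label{thm:main}
In Example~\ref{ex:main}:
\begin{enumerate}
\item The least sum rate of a pair $(\mathbf{R},p)\in\Cemp$ is $1/m$. It is attained without common randomness.
\item The least sum rate of a pair $(\mathbf{R},p)\in\Cstr$ is $1$.
\end{enumerate}
In particular, the conjecture \eqref{eq:conj} is false.
\end{theorem}

\medskip

The purpose of Node~3 is to leave Nodes 1 and 2 only two options for each component of their actions. They can ignore their observations, or they can both copy the same source position. The following lemma, proved in the appendix, makes this precise.

\medskip

\begin{lemma}\label{lem:sum}
There is an absolute constant $c$ with the following property. Let $X^n$ and $Y^n$ be independent and uniform on $\{-1,+1\}^n$. Let $f,g\colon\{-1,+1\}^n\to\{-1,+1\}$, let $\varphi$ be any function on $\{-2,0,2\}^n$, and set
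\begin{equation}
\epsilon=\Pr\bigl[f(X^n)+g(Y^n)\ne\varphi(X^n+Y^n)\bigr].
\end{equation}
Then there are $\{-1,+1\}$-valued functions $f^*$ and $g^*$ with
\begin{equation}
\Pr\bigl[f(X^n)\ne f^*(X^n)\bigr]+\Pr\bigl[g(Y^n)\ne g^*(Y^n)\bigr]\le c\,\epsilon
\end{equation}
such that either both are constant, or both equal $x^n\mapsto s\,x_j$ for the same position $j$ and the same sign $s$.
\end{lemma}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Empirical coordination, direct part.} Divide time into blocks of length $m$, and index each block by the integers modulo $m$. At instant $i$ of a block, and for $k=1,\ldots,m-1$, the first three nodes produce
\begin{equation}\label{eq:recycle}
U_i^{(k)}=X_{i+k},\qquad V_i^{(k)}=Y_{i+k},\qquad T_i^{(k)}=X_{i+k}+Y_{i+k}.
\end{equation}
The right-hand side of \eqref{eq:W} is then the product of all the $X$'s in the block, whatever the value of $i$. Node~1 sends this one bit, and Node~4 repeats it $m$ times. In a final incomplete block the actions are arbitrary.

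At every instant of a complete block, $(S_i,A_i)$ has the law $Q$. The blocks are independent, so the type converges to $Q$. The sum rate is $1/m$.

\medskip

\emph{Strong coordination, direct part.} The nodes draw $U^n$ and $V^n$ from $\omega$, and Node~1 sends $X^n$. This produces $Q^{\times n}$ exactly, at sum rate $1$.

\medskip

\emph{Structure of good codes.} Both converses start with the same step. Let $(\mathbf{R},p)\in\Cemp$ have sum rate $R$. A diagonal argument gives a sequence of codes whose blocklengths $n$ tend to infinity, whose sum rates are at most $R+o(1)$, and whose expected types converge to $Q$.

If $(\mathbf{R},p)\in\Cstr$, the sequence can be chosen to satisfy, in addition,
\begin{equation}\label{eq:Qn}
\bigl\|P_{S^nA^n}-Q_n^{\times n}\bigr\|_{\mathrm{TV}}\to0,
\end{equation}
where the PMFs $Q_n$ have $S$-marginal $P_S$ and converge to $Q$. We need $Q_n$, rather than $Q$, because the closure allows the target to vary. All limits below are along this sequence, with $m$ fixed. There are only finitely many deterministic codes of a given blocklength and rates, so we may take $\omega$ to have finite range.

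Let $\alpha$ range over the $N=(m-1)n$ pairs $(i,k)$. Write $U_\alpha$ for $U_i^{(k)}$, and likewise for $V$ and $T$. The first three nodes receive no messages. Hence, for fixed $\omega$, the variables $U_\alpha$, $V_\alpha$, and $T_\alpha$ are functions of $X^n$, of $Y^n$, and of $X^n+Y^n$, respectively.

Apply Lemma~\ref{lem:sum} for each $\omega$ and each $\alpha$. This yields approximations $U^*_\alpha,V^*_\alpha$ and an index $r(\alpha)\in\{0,1,\ldots,n\}$ such that:
\begin{itemize}
\item if $r(\alpha)=0$, then $U^*_\alpha$ and $V^*_\alpha$ are functions of $\omega$;
\item if $r(\alpha)=j\ge1$, then $(U^*_\alpha,V^*_\alpha)=(s_\alpha X_j,s_\alpha Y_j)$ for a sign $s_\alpha$.
\end{itemize}
The indices $r(\alpha)$ and the signs $s_\alpha$ are functions of $\omega$. The expected type converges to $Q$, so the expected number of violations of \eqref{eq:T} is $o(n)$. Consequently,
\begin{equation}\label{eq:close}
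\sum_\alpha\Bigl(\Pr[U_\alpha\ne U^*_\alpha]+\Pr[V_\alpha\ne V^*_\alpha]\Bigr)=o(n).
\end{equation}

Define $\mathbf{W}^*=(W_1^*,\ldots,W_n^*)$ by
\begin{equation}\label{eq:Wstar}
W_i^*=X_i\prod_{k=1}^{m-1}U^*_{(i,k)} .
\end{equation}
The expected number of violations of \eqref{eq:W} is also $o(n)$. With \eqref{eq:close}, this gives $\sum_i\Pr[W_i\ne W_i^*]=o(n)$. The concavity of $\hb$ then yields $H(\mathbf{W}^*|W^n)=o(n)$. Given $\omega$, the sequence $W^n$ is a function of the three messages. Therefore
\begin{equation}\label{eq:rate}
H(\mathbf{W}^*|\omega)\le H(W^n|\omega)+o(n)\le nR+o(n).
\end{equation}

\medskip

\emph{Empirical coordination, converse part.} Under $Q$, the product $XYU^{(k)}V^{(k)}$ has mean zero. By \eqref{eq:close}, it follows that
\begin{equation}
\sum_{i,k}\Pr[r(i,k)=i]=\sum_{i,k}\E\bigl[X_iY_iU^*_{(i,k)}V^*_{(i,k)}\bigr]=o(n).\label{eq:self}
\end{equation}

Fix $\omega$. By \eqref{eq:Wstar}, we can write $W_i^*=\pm\prod_{j\in\set{D}_i}X_j$ for a set $\set{D}_i$ of at most $m$ positions. This set contains $i$ unless $r(i,k)=i$ for some $k$. The entropy of $\mathbf{W}^*$ equals the rank, over the binary field, of the indicator vectors of $\set{D}_1,\ldots,\set{D}_n$. The sets that form a basis must cover $\bigcup_i\set{D}_i$, so this rank is at least $|\bigcup_i\set{D}_i|/m$.

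Averaging over $\omega$ and using \eqref{eq:self}, we obtain $H(\mathbf{W}^*|\omega)\ge n/m-o(n)$. By \eqref{eq:rate}, $R\ge1/m$.

\medskip

\emph{Strong coordination, converse part.} Assume now that \eqref{eq:Qn} holds. For $j=1,\ldots,n$, let
\begin{equation}
\mu_j=\bigl|\{\alpha\colon r(\alpha)=j\}\bigr|
\end{equation}
count the times that position $j$ is copied, and let $\set{J}=\{j\colon\mu_j\ge1\}$. By \eqref{eq:Wstar}, the sequence $X^n$ is determined by $\omega$, $\mathbf{W}^*$, and $(X_j)_{j\in\set{J}}$. Hence $n\le H(\mathbf{W}^*|\omega)+\E|\set{J}|$, and \eqref{eq:rate} gives
\begin{equation}\label{eq:J}
\E|\set{J}|\ge(1-R)\,n-o(n).
\end{equation}
A rate below one thus requires that a positive fraction of the positions be copied.

We shall detect the copying through the two statistics
\begin{equation}
F=\frac1{\sqrt n}\sum_{j=1}^nX_jY_j,\qquad
G=\frac1{\sqrt n}\Bigl(\sum_\alpha U_\alpha V_\alpha-n\beta_n\Bigr),
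\end{equation}
where $\beta_n$ is the mean of $\sum_kU^{(k)}V^{(k)}$ under $Q_n$. Both are functions of $(S^n,A^n)$ alone. Under $Q_n^{\times n}$, the pair $(F,G)$ is a normalized sum of IID, uniformly bounded, zero-mean vectors whose covariance matrix tends to $\operatorname{diag}(1,m-1)$. By the central limit theorem for triangular arrays and by \eqref{eq:Qn}, under our codes
\begin{equation}\label{eq:clt}
(F,G)\to\mathcal{N}\bigl(0,\operatorname{diag}(1,m-1)\bigr)\quad\text{in distribution.}
\end{equation}

Fix a positive integer $K$. Call position $j$ \emph{light} if $\mu_j\le K$ and \emph{heavy} otherwise. Let $\set{L}$ and $\set{H}$ be the sets of light and heavy positions, both of which are functions of $\omega$. Since $\sum_j\mu_j\le N$, we have $|\set{H}|\le(m-1)n/K$. Define
\begin{align}
F'&=\frac1{\sqrt n}\sum_{j\in\set{L}}X_jY_j,\\
L&=\frac1{\sqrt n}\sum_{j\in\set{L}}\mu_jX_jY_j,\\
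\Xi&=\frac1{\sqrt n}\sum_{j\in\set{L}}X_j\sum_{\alpha\colon r(\alpha)=j}s_\alpha(V_\alpha-V^*_\alpha),\\
\Phi&=G-L-\Xi .
\end{align}

Given $\omega$, the products $X_jY_j$ are independent uniform signs. Therefore
\begin{equation}\label{eq:moments}
\E\bigl[(F-F')^2\bigr]\le\frac{m-1}K,\qquad\E\bigl[F'^4\bigr]\le3,\qquad\E\bigl[L^4\bigr]\le3K^4,
\end{equation}
and, by \eqref{eq:J},
\begin{equation}\label{eq:cov}
\E[F'L]=\frac1n\,\E\sum_{j\in\set{L}}\mu_j\ge\frac{\E|\set{J}|-\E|\set{H}|}n\ge1-R-\frac{m-1}K-o(1).
\end{equation}
Given $(\omega,Y^n)$, the $X_j$ are independent uniform signs, and the inner sums in $\Xi$ are fixed. Each inner sum has at most $K$ terms. By the Cauchy--Schwarz inequality and \eqref{eq:close},
\begin{equation}\label{eq:Xi}
\E\bigl[\Xi^2\bigr]\le\frac Kn\sum_\alpha\E\bigl[(V_\alpha-V^*_\alpha)^2\bigr]\to0 .
\end{equation}

We next show that the remainder $\Phi$ depends on $X^n$ too weakly to cancel the correlation in \eqref{eq:cov}. Let $\Delta=(U_\alpha-U^*_\alpha)_\alpha$, let $X_{\set{H}}=(X_j)_{j\in\set{H}}$, and let
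\begin{equation}
Z=(\omega,\,Y^n,\,X_{\set{H}},\,\Delta).
\end{equation}
Consider the identity
\begin{equation}
U_\alpha V_\alpha=U^*_\alpha V^*_\alpha+U^*_\alpha(V_\alpha-V^*_\alpha)+(U_\alpha-U^*_\alpha)V_\alpha .
\end{equation}
Its last term is always a function of $Z$. So are its first two terms when $r(\alpha)$ is zero or heavy. Summed over the remaining $\alpha$, the first two terms give $\sqrt n\,L$ and $\sqrt n\,\Xi$, respectively. Thus $\Phi$ is a function of $Z$.

Given $\omega$, the pair $(X_{\set{H}},\Delta)$ is a function of $X^n$, and $Y^n$ is independent of $X^n$. Writing $b_j=\E[X_j|\omega,X_{\set{H}},\Delta]$, we obtain
\begin{equation}\label{eq:condmean}
\E[F'|Z]=\frac1{\sqrt n}\sum_{j\in\set{L}}b_jY_j,\qquad
\E\bigl[\E[F'|Z]^2\bigr]=\frac1n\,\E\sum_{j\in\set{L}}b_j^2 .
\end{equation}
Pinsker's inequality gives $b^2\le(2\ln2)\bigl(1-\hb(\frac{1+b}2)\bigr)$ for $|b|\le1$. Conditionally on any value of $\omega$, we therefore have
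\begin{equation}
\frac1{2\ln2}\,\E\sum_{j\in\set{L}}b_j^2\le\sum_{j\in\set{L}}I(X_j;X_{\set{H}},\Delta)\le I(X_{\set{L}};X_{\set{H}},\Delta)\le H(\Delta),
\end{equation}
where the last two steps use the independence of $X_1,\ldots,X_n$.

Each component of $\Delta$ takes values in $\{-2,0,2\}$. By \eqref{eq:close}, the average probability $q$ that a component is nonzero tends to zero. Hence $H(\Delta|\omega)\le N(\hb(q)+q)=o(n)$, and the second expression in \eqref{eq:condmean} tends to zero. Since $\Phi$ is a function of $Z$,
\begin{equation}\label{eq:orth}
\E\bigl[F'\,\psi(\Phi)\bigr]\to0\quad\text{for every bounded continuous }\psi .
\end{equation}

Convergence in total variation does not control the moments of $G$, so we pass to a limit in distribution before comparing correlations. By \eqref{eq:clt} and \eqref{eq:moments}, the tuples $(F,F',L,G)$ are tight. Along a subsequence they converge in distribution to some $(\bar F,\bar F',\bar L,\bar G)$. By \eqref{eq:Xi}, $\Phi$ converges jointly with them to $\bar G-\bar L$. All four limit variables are square-integrable.

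By \eqref{eq:moments}, the variables $F'L$ and $F'\psi(\Phi)$ are uniformly integrable. Thus \eqref{eq:cov} and \eqref{eq:orth} yield
\begin{equation}\label{eq:limits}
\E[\bar F'\bar L]\ge1-R-\frac{m-1}K,\qquad\E\bigl[\bar F'\,\psi(\bar G-\bar L)\bigr]=0 .
\end{equation}
Take $\psi(t)=\max\{-M,\min\{t,M\}\}$ and let $M\to\infty$. Dominated convergence gives $\E[\bar F'\bar L]=\E[\bar F'\bar G]$.

By \eqref{eq:clt}, we have $\E[\bar F\bar G]=0$ and $\E[\bar G^2]=m-1$. By \eqref{eq:moments} and Fatou's lemma, $\E[(\bar F-\bar F')^2]\le(m-1)/K$. Combining these facts with \eqref{eq:limits} and the Cauchy--Schwarz inequality,
\begin{equation}
1-R-\frac{m-1}K\le\E[\bar F'\bar G]=\E\bigl[(\bar F'-\bar F)\,\bar G\bigr]\le\frac{m-1}{\sqrt K}.
\end{equation}
This holds for every $K$, so $R\ge1$.
\end{IEEEproof}

\medskip

\begin{remark}
One may prefer a model in which each node either receives its action from nature or chooses it, but does not do both. In that case, split each of Nodes 1--3 into an observing node and an acting node, with a link of rate $2$ from the former to the latter. The actions of these nodes remain functions of $\omega$ and of the corresponding observed sequence. Theorem~\ref{thm:main} therefore holds unchanged for the sum of the rates into Node~4.
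\end{remark}

\medskip

\begin{remark}
The failure does not depend on zeros in the target. Let the nodes act independently and uniformly during a fraction $\lambda$ of the time, and follow the block scheme otherwise. This empirically achieves a strictly positive target $p_\lambda$ at sum rate $1/m$. Now fix any $R<1$. The region $\Cstr$ is closed, and the rate triples of sum at most $R$ form a compact set. Hence, for all small $\lambda$, strong coordination of $p_\lambda$ requires a sum rate larger than $R$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

The scheme \eqref{eq:recycle} shows what a shuffle cannot hide. For each $k$, the number of instants at which $U^{(k)}$ and $V^{(k)}$ agree equals the number at which $X$ and $Y$ agree. Both numbers are close to $n/2$, which is all that empirical coordination asks. In an IID sample, however, their deviations of order $\sqrt n$ would be independent, and no reordering of time can make them so.

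Changing about $\sqrt n$ actions would remove the discrepancy, and in Theorem~\ref{thm:single} a node that sees everything orders just such changes. In Example~\ref{ex:main}, the nodes that would have to make the changes cannot tell in which direction to make them. The deviation is an inner product of their two sequences, and each of them holds only one. Strong coordination thus forces them to take their actions from the common randomness, and the saving from recycling is lost entirely.

Our converse uses the fact that the three encoders receive no messages, as is usual in distributed source coding. We have not determined whether the two regions can differ when every pair of nodes is joined by links of positive rate. Nor have we determined whether they can differ in a network of three nodes.

\appendix[Proof of Lemma~\ref{lem:sum}]

For $\set{D}\subseteq\{1,\ldots,n\}$, let $\chi_{\set{D}}(x^n)=\prod_{j\in\set{D}}x_j$ and $\hat f(\set{D})=\E[f(X^n)\chi_{\set{D}}(X^n)]$. We use the following theorem of Friedgut, Kalai, and Naor \cite{fkn}.

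\medskip

\emph{There is an absolute constant $c_0$ such that, for every $n$ and every $f\colon\{-1,+1\}^n\to\{-1,+1\}$, some function $f^*$ of the form $\pm1$ or $\pm x_j$ satisfies}
\begin{equation}\label{eq:fkn}
\Pr\bigl[f(X^n)\ne f^*(X^n)\bigr]\le c_0\sum_{|\set{D}|\ge2}\hat f(\set{D})^2 .
\end{equation}

Form $(\tilde X^n,\tilde Y^n)$ from $(X^n,Y^n)$ by exchanging $X_j$ and $Y_j$ with probability $1/2$, independently for each $j$. The new pair has the same law and the same sum as the old one. So
\begin{equation}
\Gamma=f(X^n)+g(Y^n)\quad\text{and}\quad\tilde\Gamma=f(\tilde X^n)+g(\tilde Y^n)
\end{equation}
differ with probability at most $2\epsilon$. They never differ by more than $4$, so $\E[(\Gamma-\tilde\Gamma)^2]\le32\epsilon$.

Conditioning on the set of exchanged positions shows that $\E[\chi_{\set{D}}(X^n)\chi_{\set{D}'}(\tilde X^n)]$ equals $2^{-|\set{D}|}$ if $\set{D}=\set{D}'$, and zero otherwise. The same holds with $X^n$ replaced by $Y^n$, with $\tilde X^n$ replaced by $\tilde Y^n$, or with both replaced. Expanding $f$ and $g$, we find
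\begin{align}
32\epsilon&\ge2\,\E[\Gamma^2]-2\,\E[\Gamma\tilde\Gamma]\\
&=2\sum_{\set{D}\ne\emptyset}\Bigl(\hat f(\set{D})^2+\hat g(\set{D})^2-2^{-|\set{D}|}\bigl(\hat f(\set{D})+\hat g(\set{D})\bigr)^2\Bigr)\\
&\ge\sum_{|\set{D}|=1}\bigl(\hat f(\set{D})-\hat g(\set{D})\bigr)^2+\sum_{|\set{D}|\ge2}\bigl(\hat f(\set{D})^2+\hat g(\set{D})^2\bigr).\label{eq:levels}
\end{align}

By \eqref{eq:fkn} and \eqref{eq:levels}, there are functions $f^*$ and $g^*$, each of the form $\pm1$ or $\pm x_j$, that differ from $f$ and from $g$, respectively, with probability at most $32c_0\epsilon$.

Consider the vectors of degree-one coefficients of $f^*$ and of $g^*$. By Parseval's identity, the triangle inequality, and \eqref{eq:levels}, their Euclidean distance is at most
\begin{equation}
\sqrt{32\epsilon}+4\sqrt{32c_0\epsilon}.
\end{equation}
This is less than one whenever $\epsilon$ is below an absolute constant $\epsilon_0>0$. Each of the two vectors is either zero or a signed unit vector, so they must then be equal. Hence $f^*$ and $g^*$ are both constant, or both equal the same function $s\,x_j$.

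If $\epsilon\ge\epsilon_0$, we simply take both functions to be constant. The lemma follows with $c=\max\{64c_0,\,2/\epsilon_0\}$.

\end{document}
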